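\documentclass[aps,prd,preprint,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}

\newcommand{\as}{\alpha_s}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\img}{\mathrm{i}}
\newcommand{\Gc}{\Gamma_{\mathrm{cusp}}}
\newcommand{\ord}[1]{\mathcal{O}(#1)}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bO}{\boldsymbol{O}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{All-order resummation of coherence-violating logarithms\\
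in one-jettiness for $Z$-boson plus jet production}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The N$^3$LL resummation of one-jettiness in $pp\to\gamma^*/Z+\text{jet}$
omits a tower of coherence-violating logarithms $\as^nL^{2n-2}$, $n\geq4$, of
which only the first term has been computed. Starting from the published
evolution equation for these terms, we sum the tower to all orders, at finite
$N_c$, with running coupling and in every partonic channel. The result is a
double integral that multiplies the N$^3$LL cumulant and leaves its
fixed-order matching intact. We also solve the same equation, with any number
of Glauber exchanges, for $L\to\infty$ at fixed $\as L$. At fixed coupling the
correction factor in the $q\bar q$ channel becomes $1-0.667\,\as$. In the $qg$
channel the leading Sudakov exponent itself changes, its colour factor going
from $2C_F+C_A$ to $2C_F+C_A/2$.
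\end{abstract}

\maketitle

\section{Introduction}

Events in which a $Z$ boson recoils against a jet are among the most precisely
measured at the Large Hadron Collider. One-jettiness~\cite{STW} separates them
from events with further jets, and is used for this purpose in slicing
calculations~\cite{GSTW,Zjet}. Its logarithms were resummed at NNLL in
ref.~\cite{JSTW} and at N$^3$LL by Alioli \emph{et al.}~\cite{Alioli}, and work
on the soft function continues~\cite{BDMR,Simple}. These resummations rest on
a factorisation formula that neglects Glauber exchange.

Glauber exchange between the incoming partons violates colour
coherence~\cite{FKS,CdFR}, and it has been argued to affect global observables
as well as nonglobal ones~\cite{BSZ,FH}. Banfi, Forshaw and
Holguin~\cite{BFH} showed that one-jettiness contains a coherence-violating
logarithm (CVL) of relative order $\as^4L^6$, which is absent from
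ref.~\cite{Alioli}. Becher, Hager, Neubert and Schwienbacher~\cite{BHNS} then
derived a factorisation formula that includes such effects. They gave the
anomalous dimensions that generate the leading tower $\as^nL^{2n-2}$ and
evaluated its first term. To our knowledge the tower has not been summed. The
obstacle, identified in ref.~\cite{BFH}, is that the vetoed gluons and the
allowed collinear gluons both give double logarithms. Any number of each must
therefore be kept, with exact colour.

For rapidity gaps, the terms with one vetoed gluon were summed in
refs.~\cite{BNS,BNSS}, higher Glauber exchanges were added in
refs.~\cite{Boer1,Boer2}, and a Monte Carlo treatment was given in
ref.~\cite{Schalch}. The work closest to ours is that of Dasgupta, Fraley,
Monni and Nabeebaccus~\cite{DFMN}. They summed any number of vetoed gluons for
a gap in the Drell--Yan process, with two Glauber exchanges, by projecting onto
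the total colour on one side of the gap. They left jet processes and global
observables open. Here we treat a global observable, with a jet and with
incoming gluons, and we also control all orders in the Glauber exchange.

The observable is
\begin{equation}
\Tau_1=\sum_k\min_{i=a,b,c}\frac{2q_i\cdot p_k}{Q_i}\,,
\end{equation}
where $k$ runs over the final-state partons, $q_{a,b}$ are the beam reference
momenta and $q_c$ is that of the jet. We take a well-separated hard jet, so that
all $Q_i$ are of the order of one hard scale $Q$, and we write
$L=\ln(Q/\Tau_1)$. The number of colours is $N\equiv N_c=C_A\geq3$, and
$d_A=N^2-1$.

Section~\ref{sec:theory} states the evolution equation, removes the sum over
multiplicities and derives the resummed formula. Section~\ref{sec:results}
gives its expansion, its checks and its behaviour at large $L$, and
sec.~\ref{sec:concl} concludes. The colour algebra and the error estimates are
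in the appendices.

\section{Factorisation and Resummation}
\label{sec:theory}

In Laplace space, with $\omega\sim\Tau_1$, ref.~\cite{BHNS} writes the cross
section as a colour trace
$\sum_m\langle\mathcal H\,\tilde{\mathcal K}_m\tilde{\mathcal W}_m\rangle$ of
hard, collinear and low-energy functions. Their scales are $Q$,
$\mu_B=\sqrt{Q\omega}$ and $\mu_S=\omega$. The label $m$ lists the partons in
the three collinear sectors. Above $\mu_B$ the evolution is the conventional
one. Below $\mu_B$ the density matrix $\rho=\mathcal H\tilde{\mathcal K}$ obeys
\begin{equation}\label{eq:rho}
-\frac{\de\rho}{\de\ln\mu}=\Gc\bigg\{\sum_{i=a,b,c}\Big[
2\ln\frac{\mu_B^2}{\mu^2}\,\bS_i\,\rho\,\bS_i^\dagger
-\ln\frac{Q}{\mu}\,\{\bS_i^2,\rho\}\Big]-\img\pi[\bV,\rho]\bigg\},
\end{equation}
with $\Gc=\as/\pi+\ldots$ and
\begin{equation}\label{eq:V}
\bV=2\bG-\tfrac12(\bS_a-\bT_a)^2-\tfrac12(\bS_b-\bT_b)^2-\tfrac12\bS_c^2\,,
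\qquad \bG=\bT_a\cdot\bT_b\,.
\end{equation}
Here $\bT_{a,b}$ are the charges of the incoming partons and $\bS_i$ is the total
charge of sector $i$, including the incoming parton if there is one. In
$\bS_i\rho\bS_i^\dagger$ the charge acts as an emission operator, which adds a
gluon to sector $i$. The cross section is $\mathrm{Tr}\,\rho(\mu_S)$ times the
parton densities.

Equations~\eqref{eq:rho} and \eqref{eq:V} are eqs.~(5), (7), (8) and (13) of
ref.~\cite{BHNS}. We have used colour conservation, set $Q_i=Q$ and dropped
logarithms of angles, which are not large. We take this equation as our input,
together with the finding of ref.~\cite{BHNS} that it generates the leading
CVLs. Spectator interactions~\cite{Gaunt,Zeng} are not included.

\subsection{Evolution below the beam scale}

It is easier to evolve the trace upwards than to evolve $\rho$ downwards. We
split $\ln(Q/\mu)=\ln(\mu_B^2/\mu^2)+\ln(\mu/\mu_S)$. The first piece combines
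with the real emission into
\begin{equation}\label{eq:D}
\cD_i\bO=\bS_i^\dagger\bO\bS_i-\tfrac12\{\bS_i^2,\bO\}\,.
\end{equation}
An operator $\bO$ has one component for each multiplicity. The first term
of eq.~\eqref{eq:D} uses the component with one more gluon.

The jet sector is passive. All terms conserve $\bS_c^2=C_c$, and $\cD_c$
annihilates operators that act only on the beam sectors. We divide by the
conventional Sudakov factor, in which $\bS_i^2$ is replaced by the Casimir $C_i$
of the Born parton. The cross section in channel $\kappa$ is then multiplied by
\begin{equation}
R_\kappa=\langle\cM|\bW(\mu_B)|\cM\rangle\,,
\end{equation}
where $|\cM\rangle$ is the normalised Born colour state, $\bW(\mu_S)=1$ and
\begin{equation}\label{eq:W}
\frac{\de\bW}{\de\ln\mu}=\Gc\Big\{-\ln\frac{\mu}{\mu_S}\,\{\bD,\bW\}
+4\ln\frac{\mu_B}{\mu}\,\cD\bW+\img\pi[\bV,\bW]\Big\}.
\end{equation}
We have defined
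\begin{equation}
\cD=\cD_a+\cD_b\,,\qquad \bD=\bS_a^2+\bS_b^2-C_a-C_b\,.
\end{equation}
The Born state satisfies $\bD|\cM\rangle=0$ and $\bG|\cM\rangle=c_s|\cM\rangle$,
with $c_s=(C_c-C_a-C_b)/2$.

The three terms of eq.~\eqref{eq:W} describe vetoed gluons, allowed gluons and
Glauber exchange. Their weights are
\begin{equation}\label{eq:su}
s(\mu)=2K_\Gamma(\mu_S,\mu)\,,\qquad u(\mu)=4K_\Gamma(\mu_B,\mu)\,,\qquad
\de\eta=\Gc\,\de\ln\mu\,,
\end{equation}
where $K_\Gamma(\mu_0,\mu)=\int_{\mu_0}^\mu\de\ln\mu'\,\Gc\ln(\mu'/\mu_0)$ is
the usual evolution kernel. At fixed coupling we put
$\mu=\mu_Se^{tL/2}$ with $0\leq t\leq1$, and obtain
\begin{equation}\label{eq:fixed}
s=zt^2,\quad u=2z(1-t)^2,\quad 2\pi\,\de\eta=\lambda\,\de t\,,\qquad
z=\frac{\as L^2}{4\pi}\,,\quad\lambda=\as L\,.
\end{equation}

\subsection{Sum over multiplicities}
\label{sec:closure}

Equation~\eqref{eq:W} couples infinitely many colour spaces. We close it with
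group-valued variables, an idea familiar from the finite-$N_c$ treatment of
nonglobal logarithms~\cite{Weigert,HU}.

For $U=(U_a,U_b)\in SU(N)\times SU(N)$, let $\hat U$ rotate every parton of
sector $a$ by $U_a$ and every parton of sector $b$ by $U_b$. We write $U$ for
the action on the two incoming partons alone. Let $\cA$ be the set of
superpositions of operators $X\hat U$, where the matrix $X$ acts only on the
incoming partons and is the same for all multiplicities. Since
$\hat UX=(UXU^\dagger)\hat U$, the set $\cA$ is an algebra. It contains $\bG$.
It also contains $e^{-\sigma\bD}$ for $\sigma\geq0$, because in any
representation with generators $\bS$
\begin{equation}\label{eq:heat}
e^{-\sigma\bS^2}=\int_{SU(N)}\de U\,p_\sigma(U)\,\hat U\,,\qquad
p_\sigma(U)=\sum_rd_r\,\chi_r^*(U)\,e^{-\sigma C_r}\,.
\end{equation}
The sum is over irreducible representations, with dimensions $d_r$, characters
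$\chi_r$ and Casimirs $C_r$.

Let $I$ be any set of partons in sector $a$ that contains the incoming one, and
let $\bT_I$ be its charge. Colour conservation at the emission vertex means that
$\hat U\bT_I=\bT_I\hat U$, where the rotation on the left includes the new gluon.
The operator $\bT_I^2$ also commutes with $\hat U$, and $X$ does not act on the
new gluon. Hence
\begin{align}
\bT_I^\dagger X\hat U\bT_I-\tfrac12\{\bT_I^2,X\hat U\}
&=\big(T_I^EXT_I^E-\tfrac12\{\bT_I^2,X\}\big)\hat U\nn\\
&=-\tfrac12[T_I^E,[T_I^E,X]]\,\hat U
=-\tfrac12[T_a^E,[T_a^E,X]]\,\hat U\,.\label{eq:key}
\end{align}
The last step holds because the outgoing charges commute with $X$. The same
argument applies to sector $b$. It has three consequences.

First, $\cD$ maps $\cA$ to itself and acts only on the finite matrix $X$. The
solution $\bW$ therefore stays in $\cA$.

Second, the choice of $I$ is irrelevant. It is the whole sector in
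eq.~\eqref{eq:rho}, whereas in evolution ordered in transverse momentum it is the
set of partons more forward than the emission~\cite{DFMN}. Moreover
$(\bS_a-\bT_a)^2$ is the Casimir of the outgoing partons of sector $a$, so it
commutes with every $X\hat U$. We may thus replace $\bV$ by $2\bG$ to all orders,
and the two formulations give the same $R_\kappa$.

Third, the problem reduces to a diffusion equation for one matrix. Write
$\bW=\int\de U\,X(U)\hat U$ and define
\begin{equation}
\mathcal J_i^EX=[T_i^E,X]\,,\qquad
\mathcal L_i^EX=-\img\,\partial_\epsilon
X(e^{-\img\epsilon t^E}U_i)\big|_{\epsilon=0}\,.
\end{equation}
Multiplying $\bW$ by $\bS_i^2$ from the left acts on $X$ as
$(\mathcal L_i+\mathcal J_i)^2$, and multiplying from the right acts as
$\mathcal L_i^2$. Therefore
\begin{align}
\frac{1}{\Gc}\frac{\de X}{\de\ln\mu}={}&-\sum_{i=a,b}\Big\{\ln\frac{\mu}{\mu_S}
\big[(\mathcal L_i+\mathcal J_i)^2+\mathcal L_i^2-2C_i\big]
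+2\ln\frac{\mu_B}{\mu}\,\mathcal J_i^2\Big\}X\nn\\
&+2\pi\img\,\big(\bG X-X\,U\bG U^\dagger\big)\,,\label{eq:pde}
\end{align}
with $X=\delta(U)$ at $\mu_S$ and
$R_\kappa=\int\de U\langle\cM|X(U)U|\cM\rangle$ at $\mu_B$. For $N=3$ the matrix
is $9\times9$ in the $q\bar q$ channel and $24\times24$ in the $qg$ channel. No
reference to the multiplicity remains.

\subsection{Glauber exchanges}
\label{sec:two}

Emission commutes with $\hat U$, so $\cD[\phi(\bD)\bO\psi(\bD)]
=\phi(\bD)(\cD\bO)\psi(\bD)$ for any functions $\phi$ and $\psi$. The evolution
between Glauber exchanges therefore needs no path ordering,
\begin{equation}\label{eq:U}
\cU(\mu',\mu)\bO=e^{-(s'-s)\bD/2}\,\big(e^{(u-u')\cD}\bO\big)\,e^{-(s'-s)\bD/2}.
\end{equation}
With $\ad_G=[\bG,\,\cdot\,]$ and $\mu_S<\mu_1<\dots<\mu_n<\mu_B$, the term with
$n$ exchanges is
\begin{equation}\label{eq:dyson}
R^{(n)}_\kappa=(2\pi\img)^n\!\int\!\de\eta_1\cdots\de\eta_n\,
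\langle\cM|\,\cU(\mu_B,\mu_n)\,\ad_G\cdots\ad_G\,\cU(\mu_1,\mu_S)1\,|\cM\rangle.
\end{equation}
This series converges absolutely (app.~\ref{app:bounds}), and $R^{(0)}_\kappa=1$.
Each $R^{(n)}_\kappa$ is real, since the evolution preserves hermiticity. The
matrix element in eq.~\eqref{eq:dyson} is also real, since the Fierz identity
reduces fully contracted colour factors to rational functions of $N$. Odd orders
therefore vanish. By eq.~\eqref{eq:fixed}, $R^{(n)}_\kappa$ is $\lambda^n$ times
a function of $z$, so the whole leading tower is contained in $R^{(2)}_\kappa$.

Equation~\eqref{eq:key} gives $\cD\bG=-N\bG$, a property known from the gap
problem~\cite{BNS}. With $s_j=s(\mu_j)$, $u_j=u(\mu_j)$ and
$\sigma_\pm=(s_2\pm s_1)/2$, it follows that
\begin{equation}
\cU(\mu_2,\mu_1)[\bG,e^{-s_1\bD}]=e^{-N(u_1-u_2)}
\big(e^{-\sigma_-\bD}\bG e^{-\sigma_+\bD}
-e^{-\sigma_+\bD}\bG e^{-\sigma_-\bD}\big).
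\end{equation}
We now apply the second commutator. Exponentials that stand outside both factors
of $\bG$ pass through $e^{u_2\cD}$ and give one on the Born state. The four terms
combine in pairs,
\begin{equation}\label{eq:R2}
R^{(2)}_\kappa=8\pi^2\int_{\mu_1<\mu_2}\de\eta_1\de\eta_2\,e^{-N(u_1-u_2)}
\big[F_\kappa(\sigma_+,u_2)-F_\kappa(\sigma_-,u_2)\big],
\end{equation}
where
\begin{equation}
F_\kappa(\sigma,u)=\langle\cM|\,e^{u\cD}\big[\bG e^{-\sigma\bD}\bG\big]|\cM\rangle.
\end{equation}

\subsection{Colour functions for $pp\to\gamma^*/Z+\text{jet}$}
\label{sec:colour}

The operator $\bG e^{-\sigma\bD}\bG$ is a product over the two beams of
$T_i^Ae^{-\sigma(\bS_i^2-C_i)}T_i^B$, summed over $A$ and $B$. We insert
eq.~\eqref{eq:heat} and use
\begin{equation}
T_i^A\,\hat U_i\,T_i^B=Y^{AE}\,\mathrm{Ad}(U_i)^{EB}\,\hat U_i\,,\qquad
Y^{AB}=T_i^AT_i^B\,.
\end{equation}
By eq.~\eqref{eq:key}, $e^{u\cD_i}$ replaces $Y$ by
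$Y(u)=e^{-u\mathcal J_i^2/2}Y$ and does nothing else.

On the Born state, $\hat U_i$ rotates only the incoming parton. Then
$\mathrm{Ad}(U_i)\otimes U_i$ is the representation $\mathrm{adj}\otimes R_i$,
and eq.~\eqref{eq:heat} can be read backwards. Let $\Pi_r$ be the projectors onto
the components of $\mathrm{adj}\otimes R_i$, and put $k_r=C_r-C_i$. Each beam
contributes
\begin{equation}
Y(u)\sum_re^{-\sigma k_r}\Pi_r=\sum_rw^i_r(u)\,e^{-\sigma k_r}\,\Pi_r\,,
\end{equation}
where the $w^i_r(u)$ are the eigenvalues of $Y(u)$. We arrive at the finite sum
\begin{equation}\label{eq:F}
F_\kappa(\sigma,u)=\sum_{r,r'}n_{rr'}\,w^a_r(u)\,w^b_{r'}(u)\,
e^{-\sigma(k_r+k_{r'})}\equiv\sum_kf^\kappa_k(u)\,e^{-k\sigma},
\end{equation}
with $n_{rr'}=\langle\cM|\Pi_r^{AB}\otimes\Pi_{r'}^{AB}|\cM\rangle$. The
weights $w_r$ and the numbers $n_{rr'}$ are derived for general $N$ in
app.~\ref{app:colour}. The term with $k=0$ cancels in eq.~\eqref{eq:R2}.

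For $N=3$ let $x=e^{-3u/2}$ and $y=e^{-4u}$. In the channel $q\bar q\to Zg$ we
find
\begin{align}
f_2&=\frac{(1-x)(1+7x)}{64}\,,& f_4&=\frac{5(1-x)(11+61x)}{1152}\,,\nn\\
f_6&=\frac{5(1-x)^2}{64}\,,& f_8&=\frac{185(1-x)^2}{2304}\,.\label{eq:fqq}
\end{align}
In the channel $qg\to Zq$ and its charge conjugate we find
\begin{align}
f_{-3}&=\frac{(1+7x)(1+8x-9y)}{128}\,,& f_2&=\frac{(1-x)(3+4x-3y)}{64}\,,\nn\\
f_4&=\frac{(1-x)(15+52x+33y)}{640}\,,& f_5=f_7&=\frac{(1-x)(5-8x+3y)}{64}\,,\nn\\
f_9&=\frac{9(1-x)(15-8x-7y)}{640}\,.&&\label{eq:fqg}
\end{align}

\subsection{Final resummed and matched formulae}

Inserting eq.~\eqref{eq:F} into eq.~\eqref{eq:R2} gives the sum of the leading
CVLs,
\begin{equation}\label{eq:main}
\boxed{\;R^{(2)}_\kappa=-16\pi^2\int_{\mu_S}^{\mu_B}\!\de\eta_2
\int_{\mu_S}^{\mu_2}\!\de\eta_1\;e^{-N(u_1-u_2)}
\sum_kf_k^\kappa(u_2)\,e^{-ks_2/2}\sinh\frac{ks_1}{2}\;}
\end{equation}
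with $s$, $u$ and $\eta$ given by eq.~\eqref{eq:su}.

Let $\Sigma_\kappa^{\mathrm{N^3LL}}$ be the cumulant in $\Tau_1$ of the resummed
cross section of ref.~\cite{Alioli}, at fixed Born kinematics $\Phi_1$. The
corrected cumulant and matched spectrum are
\begin{align}
\Sigma&=\sum_\kappa\big(1+R^{(2)}_\kappa\big)\,\Sigma_\kappa^{\mathrm{N^3LL}},
\label{eq:cum}\\
\frac{\de\sigma}{\de\Phi_1\de\Tau_1}&=
\frac{\de\sigma^{\mathrm{N^3LL+NLO_2}}}{\de\Phi_1\de\Tau_1}
+\frac{\de}{\de\Tau_1}\sum_\kappa R^{(2)}_\kappa\,\Sigma_\kappa^{\mathrm{N^3LL}},
\end{align}
where NLO$_2$ denotes the matching to $Z+2$ jets at NLO performed in
ref.~\cite{Alioli}. Since $R^{(2)}_\kappa=\ord{\as^4}$, the nonsingular term of
that matching is unchanged. The correction also vanishes when profile scales set
$\mu_S=\mu_B$.

Several effects have been left out of $R^{(2)}_\kappa$: DGLAP and other noncusp
terms, higher-loop anomalous dimensions, matching corrections, and the difference
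between the Laplace transform and the cumulant. Each costs at least one power of
$L$ relative to the tower that we keep. Given eq.~\eqref{eq:rho},
eq.~\eqref{eq:cum} thus contains every term $\as^nL^m$ with $m\geq2n-2$. Without
$R^{(2)}_\kappa$ it is complete only for $m\geq2n-1$.

\section{Results}
\label{sec:results}

\subsection{Fixed-order expansion and checks}

At $u=0$ the function $F_\kappa$ does not depend on $\sigma$. We may therefore
write
$F_\kappa=F_\kappa(0,u)+F_{11}\sigma u+F_{12}\sigma u^2+F_{21}\sigma^2u+\ldots$.
At fixed coupling the integrals in eq.~\eqref{eq:R2} are then beta functions,
\begin{equation}\label{eq:exp}
R^{(2)}_\kappa=\lambda^2\Big[\frac{F_{11}}{45}z^2+
\Big(\frac{F_{12}}{105}+\frac{F_{21}}{126}-\frac{2NF_{11}}{315}\Big)z^3
+\ord{z^4}\Big].
\end{equation}
The results of app.~\ref{app:colour} give
\begin{align}
q\bar q:\quad&F_{11}=-\frac{N^2}{4}\,,&F_{12}&=\frac{N(N^2+2)}{16}\,,
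&F_{21}&=\frac{N(N^2+2)}{8}\,,\nn\\
qg:\quad&F_{11}=\frac{3N^2}{8}\,,&F_{12}&=-\frac{27N^3}{32}\,,
&F_{21}&=\frac{N(5N^2+2)}{16}\,.
\end{align}
The four- and five-loop terms are thus
\begin{align}
R^{(2)}_{q\bar q}&=(\as L)^2\Big[-\frac{N^2}{180}\,z^2
+\frac{N(N^2+1)}{315}\,z^3+\ldots\Big],\nn\\
R^{(2)}_{qg}&=(\as L)^2\Big[\frac{N^2}{120}\,z^2
-\frac{N(8N^2-1)}{1008}\,z^3+\ldots\Big].\label{eq:series}
\end{align}
For $N=3$, $\as=0.15$ and $L=3$ these terms amount to $(-1.2+0.2)\times10^{-4}$
and $(1.8-0.5)\times10^{-4}$ respectively.

The four-loop $qg$ term can be compared with the literature. Emission from the
quark contributes $-N^2/8$ to $F_{11}$, and emission from the gluon contributes
$N^2/2$. The colour traces defined in ref.~\cite{BFH} are $-4/3$ times these
numbers, namely $N^2/6$ and $-2N^2/3$, as found there. The full term is
$64\pi^2(\as/\pi)^4F_{11}\times L^6/46080$, and its last factor is the scale
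integral in eq.~(11) of ref.~\cite{BHNS}.\footnote{Equation~(18) of the first
arXiv version of ref.~\cite{BFH} has $1/480$ where we obtain $1/960$. That
version drops the path ordering between the vetoed gluon and the Glauber
exchanges. Restoring it changes the coefficient of the double commutator from
$1/3$ to $1/6$.}

There is also a check to all orders, because eq.~\eqref{eq:main} does not depend
on the form of $s(\mu)$ and $u(\mu)$. For a colour-singlet final state one has
$n_{rr'}=\delta_{rr'}d_r/d_a$, where $d_a$ is the dimension of $R_a$. For quarks
this gives
\begin{equation}\label{eq:DY}
f_{2(N\pm1)}(u)=\frac{d_\pm}{4N^3}\big(1-e^{-Nu/2}\big)^2,\qquad
d_\pm=\tfrac12N(N\mp1)(N\pm2)\,.
\end{equation}
A gap of width $y_g$ with veto scale $Q_0$ corresponds to
$s=(\as/\pi)\,y_g\ln(\mu/Q_0)$ and $u=(\as/\pi)[\ln(Q/\mu)-y_g/2]^2$, with
$Q_0<\mu<Qe^{-y_g/2}$. With these weights eq.~\eqref{eq:main} reproduces eq.~(14)
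of ref.~\cite{DFMN} exactly.

\subsection{Large logarithms with any number of Glauber exchanges}
\label{sec:large}

The N$^k$LL counting refers to the limit $L\to\infty$ at fixed $\lambda=\as L>0$.
The expansion~\eqref{eq:series} says nothing about this limit, because
$z\to\infty$ and all orders in the Glauber exchange are nominally comparable. In
app.~\ref{app:bounds} we derive the limit of the full solution of
eq.~\eqref{eq:W}, with error estimates.

The outcome is decided by the lowest eigenvalue of $\bD$. A quark sector can
never be a colour singlet, so its Casimir is at least $C_F$. In the $q\bar q$
channel we thus have $\bD\geq0$, which implies $0\leq R_{q\bar q}\leq1$ for all
$L$. At fixed coupling the limit is
\begin{equation}\label{eq:asyqq}
R_{q\bar q}=1-8\pi\as\sum_{k>0}f_k^{q\bar q}(\infty)\,
\frac{\ln(4N/k)}{4N-k}+\ord{\as^{3/2}}\,.
\end{equation}
For $N=3$, eq.~\eqref{eq:fqq} turns this into
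\begin{equation}
R_{q\bar q}\simeq1-\frac{\pi\,(1272\ln3-253\ln2)}{5760}\,\as
\simeq1-0.667\,\as\,.
\end{equation}
Although the individual terms are super-leading, their sum leaves the LL and NLL
exponents unchanged. It has the size of an NNLL term.

A gluon sector can be a singlet, and in the $qg$ channel the lowest eigenvalue is
$-N$. We find
\begin{equation}\label{eq:asyqg}
R_{qg}=\frac{32\pi^3}{N^3\as L^4}\,\exp\Big(\frac{N\as L^2}{4\pi}\Big)
\big[1+\ord{\as^{1/2}}\big].
\end{equation}
The leading Sudakov exponent therefore changes,
\begin{equation}\label{eq:LL}
-\frac{\as L^2}{2\pi}\,(2C_F+C_A)\;\longrightarrow\;
-\frac{\as L^2}{2\pi}\Big(2C_F+\frac{C_A}{2}\Big).
\end{equation}
In the dominant events the incoming gluon radiates just below $\mu_B$, and a
Glauber exchange then neutralises its sector. That sector suffers no further
Sudakov suppression down to $\mu_S$. The price is a power of $L$, while the gain
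is exponential. A similar dominance of singlet exchange is known for wide gaps
between jets~\cite{OS}.

With one-loop running, and with $\mu_t=\mu_Se^{tL/2}$, the leading terms become
\begin{align}
R_{q\bar q}&\simeq1-8\pi\sum_{k>0}f^{q\bar q}_k(\infty)\int_0^1
\frac{\as(\mu_t)\,\de t}{4N(1-t)+kt}\,,\nn\\
R_{qg}&\simeq\frac{32\pi^3}{N^3\as(\mu_B)L^4}\,
\exp\big[2C_AK_\Gamma(\mu_S,\mu_B)\big].\label{eq:run}
\end{align}

Equations~\eqref{eq:asyqq}--\eqref{eq:run} are statements about the evolution
equation~\eqref{eq:rho}. The single-logarithmic terms that it omits are of order
one at fixed $\as L$. They can modify the coefficient in eq.~\eqref{eq:asyqq} and
the prefactor in eq.~\eqref{eq:asyqg}. We expect the exponent~\eqref{eq:LL} to
survive them, since it is fixed by the lowest accessible Casimir, but we have not
proved this. The regime in which it dominates is also far beyond collider
kinematics. For $N=3$ and $\as L=1$, the growth in eq.~\eqref{eq:asyqg} overcomes
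the prefactor only at $L\approx25$.

\subsection{The $gg$ channel and zero-jettiness}

Equation~\eqref{eq:main} also covers the loop-induced channel $gg\to Zg$, as well
as $gg\to Hg$. The required $n_{rr'}$ are given in eq.~\eqref{eq:ngg} for the Born
colour structures $f^{ABC}$ and $d^{ABC}$, which do not interfere because of charge
conjugation.

Removing the jet sector gives zero-jettiness, for which
\begin{equation}
F(\sigma,u)=\sum_r\frac{d_r}{d_a}\,w_r(u)^2\,e^{-2k_r\sigma}.
\end{equation}
Here $F_{11}=F_{21}=0$, so the series starts at five loops, as predicted in
ref.~\cite{BHNS}. Equation~\eqref{eq:exp} gives the first terms,
$-N(N^2-1)\lambda^2z^3/840$ for Drell--Yan production and $N^3\lambda^2z^3/105$ for
$gg\to H$.

\section{Conclusions}
\label{sec:concl}

We have summed the leading coherence-violating logarithms of one-jettiness in
$\gamma^*/Z+$jet production to all orders at finite $N_c$. The main step is
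eq.~\eqref{eq:key}, which reduces an evolution in infinitely many colour spaces to
one for a finite matrix. The result, eq.~\eqref{eq:main}, uses only evolution
kernels that already appear in the N$^3$LL formula. It supplies the terms
$\as^nL^{2n-2}$ missing from that formula, and its first two orders are small at
moderate $L$.

With all Glauber exchanges included, the same evolution gives an effect of NNLL
size in the $q\bar q$ channel and a different leading exponent in the $qg$
channel. The coherence-violating towers $\as^nL^{2n-3}$ and below remain unknown,
so a complete N$^3$LL result is not yet available. The next of them requires,
among other ingredients, the colour-dependent DGLAP terms of ref.~\cite{BHNS}.

\appendix

\section{Colour algebra}
\label{app:colour}

On $\mathrm{adj}\otimes R_i$ let $h^{AB}=-2[T_i^A,T_i^B]$. This is twice the
scalar product of the two charges, so its eigenvalues satisfy $k_r=N+h_r$. The
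operator $Y$ is the emission vertex times its conjugate. It therefore equals $C_i$
times the projector onto the copy of $R_i$ that this vertex produces.

\emph{Quarks.} The components are $r=(F,+,-)$, with dimensions $(N,d_+,d_-)$ and
$h_r=(-N,1,-1)$. Their projectors are
\begin{equation}\label{eq:Piq}
\Pi_F=\frac{Y}{C_F}\,,\qquad\Pi_\pm=\frac{1\pm h}{2}\pm\frac{N}{N\pm1}\,Y\,.
\end{equation}
The Casimir $\mathcal J^2$ vanishes on the trace part $\delta^{AB}/(2N)$ of
$Y^{AB}$ and equals $N$ on the rest. With $x=e^{-Nu/2}$ this gives
\begin{equation}
w^q_F=C_Fx+\frac{1-x}{2N}\,,\qquad w^q_\pm=\frac{1-x}{2N}\,.
\end{equation}

\emph{Gluons.} We name the components after $SU(3)$, $r=(1,8_a,8_s,10,27,0)$,
where $10$ includes its conjugate. Their dimensions, eigenvalues and exchange
symmetries are
\begin{align}
d_r&=\Big(1,\,d_A,\,d_A,\,\tfrac{d_A(N^2-4)}{2},\,\tfrac{N^2(N-1)(N+3)}{4},\,
\tfrac{N^2(N+1)(N-3)}{4}\Big),\nn\\
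h_r&=(-2N,-N,-N,0,2,-2)\,,\qquad\epsilon_r=(1,-1,1,-1,1,1)\,.
\end{align}
We represent $\sum_rv_r\Pi_r$ by the list $(v_r)$.

Let $\tilde\Pi_r$ be the tensor $(\Pi_r)^{AB}_{ij}$ with $B$ and $i$ exchanged.
It projects the pair $ij$ onto $r$, so
$\mathcal J^2\tilde\Pi_r=(2N+h_r)\tilde\Pi_r$. The crossing matrix
$\tilde\Pi_r=\sum_{r'}\mathcal C_{r'r}\Pi_{r'}$ is known~\cite{DM}, and can be
recovered as follows. The exchange turns $Y^{AB}_{ij}=f^{AiE}f^{BjE}$, which is
$N\Pi_{8_a}$, into $-h/2$. The identity~\cite{MSW}
\begin{equation}
d^{ABE}d^{ijE}=(Y+h/2)^{AB}_{ij}+d^{AiE}d^{BjE}
-\tfrac2N(\delta^{AB}\delta^{ij}-\delta^{Ai}\delta^{Bj})
\end{equation}
fixes the crossed symmetric octet. Thus
\begin{align}
\tilde\Pi_1&=\tfrac1{d_A}(1,1,1,1,1,1)\,,\qquad
\tilde\Pi_{8_a}=\big(1,\tfrac12,\tfrac12,0,-\tfrac1N,\tfrac1N\big),\nn\\
\tilde\Pi_{8_s}&=\big(1,\tfrac12,\tfrac{N^2-12}{2(N^2-4)},-\tfrac2{N^2-4},
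\tfrac1{N+2},-\tfrac1{N-2}\big).
\end{align}
Crossing the identity, the permutation and $h$ gives three sum rules,
\begin{equation}
\sum_r\tilde\Pi_r=d_A\Pi_1\,,\qquad
\sum_r\epsilon_r\tilde\Pi_r=\sum_r\epsilon_r\Pi_r\,,\qquad
-\tfrac12\sum_rh_r\tilde\Pi_r=Y\,.
\end{equation}
Their solution is
\begin{align}
\tilde\Pi_{10}&=\big(\tfrac{N^2-4}2,0,-1,\tfrac12,-\tfrac{N-2}{2N},
-\tfrac{N+2}{2N}\big),\nn\\
\tilde\Pi_{27}&=\tfrac{N+3}{4(N+1)}\big(N^2,-N,\tfrac{N^2}{N+2},-\tfrac N{N+2},
\tfrac{N^2+N+2}{(N+2)(N+3)},1\big).
\end{align}
One obtains $\tilde\Pi_0$ from $\tilde\Pi_{27}$ by sending $N\to-N$ and swapping
the last two entries. The third sum rule now gives the weights,
\begin{equation}
(w^g_r)=N\tilde\Pi_1+\tfrac N2e^{-Nu/2}\big(\tilde\Pi_{8_a}+\tilde\Pi_{8_s}\big)
-e^{-(N+1)u}\,\tilde\Pi_{27}+e^{-(N-1)u}\,\tilde\Pi_0\,.
\end{equation}
At $u=0$ they equal $(0,N,0,0,0,0)$, their first derivatives are
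$(N^2,-\tfrac34N^2,\tfrac14N^2,0,1,1)$, and the second derivative of $w_1^g$ is
$-\tfrac74N^3$. For $N=3$ the component $0$ is absent and
\begin{equation}
(w_r^g)=\tfrac38+x\big(3,\tfrac32,\tfrac3{10},-\tfrac35,-\tfrac15\big)
+y\big(-\tfrac{27}8,\tfrac98,-\tfrac{27}{40},\tfrac9{40},-\tfrac7{40}\big).
\end{equation}

\emph{Born matrix elements.} Let parton $a$ be a quark, and write
$\langle O,O'\rangle=\langle\cM|O^{AB}\otimes O'^{AB}|\cM\rangle$. The trace of
$\Pi_r$ over its adjoint indices is $d_r/d_b$. With an adjoint generator of index
$E$ inserted, it is $d_rh_rT_b^E/(2C_bd_b)$. For gluons, charge conjugation
excludes a term in $d^{Eij}$. The adjoint generators are antisymmetric, so
\begin{equation}
\langle1,\Pi_r\rangle=\frac{d_r}{d_b}\,,\qquad
\langle h,\Pi_r\rangle=-\frac{c_sh_rd_r}{C_bd_b}\,.
\end{equation}
With $\omega_r=\langle Y,\Pi_r\rangle$, eq.~\eqref{eq:Piq} then yields
\begin{equation}\label{eq:n}
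n_{Fr}=\frac{\omega_r}{C_F}\,,\qquad
n_{\pm r}=\frac{d_r}{2d_b}\Big(1\mp\frac{c_sh_r}{C_b}\Big)
\pm\frac{N\omega_r}{N\pm1}\,.
\end{equation}

For $q\bar q\to Zg$ we have $c_s=1/(2N)$, $\omega_F=c_s^2/C_F$ and
$n_{rr'}=n_{r'r}$. Equation~\eqref{eq:n} gives
\begin{align}
n_{FF}&=\frac1{d_A^2}\,,&n_{F\pm}&=\frac{N^2(N\pm2)}{2d_A(N\pm1)}\,,\nn\\
n_{+-}&=\frac{N^2(N^2-4)}{4d_A}\,,&
n_{\pm\pm}&=\frac{(N\pm2)(N^3\pm2N^2-2N\mp2)}{4(N\pm1)^2}\,.
\end{align}
Setting $c_s=-C_F$ instead gives $n_{rr'}=\delta_{rr'}d_r/N$, as used in
eq.~\eqref{eq:DY}.

For $qg\to Zq$ we have $c_s=-N/2$ and
$\omega_r=(2/d_A)\,\mathrm{tr}(t^it^At^Bt^j)\,(\Pi_r)^{AB}_{ij}$. Inserting
$t^Bt^j=\delta^{Bj}/(2N)+\frac12(d^{BjE}+\img f^{BjE})t^E$ gives
$\omega_r=\big(\frac1{2N},\frac N4,\frac{N^2-4}{4N},0,0,0\big)$. Hence
\begin{align}
n_{Fr}&=\tfrac1{2d_A}\big(2,N^2,N^2-4,0,0,0\big),\nn\\
n_{+r}&=\tfrac14\big(0,\tfrac{N+2}{N+1},\tfrac{N-2}{N+1},N^2-4,
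\tfrac{N^2(N+3)}{N+1},0\big),\nn\\
n_{-r}&=\tfrac14\big(0,\tfrac{N-2}{N-1},\tfrac{N+2}{N-1},N^2-4,0,
\tfrac{N^2(N-3)}{N-1}\big).
\end{align}
The only negative $k$ that occurs is $-N$, with
\begin{equation}\label{eq:fneg}
f^{qg}_{-N}(u)=\frac{w_F^qw_1^g}{d_A}=\frac{Nu}{2}+\ord{u^2}\,.
\end{equation}

For two incoming gluons we use
$\Pi_r=\sum_{p}\mathcal C_{pr}\tilde\Pi_p$, which holds because crossing is an
involution. Contracting $A$ and $B$ between the beams multiplies the projectors
$\tilde\Pi_p$. The product acts on the pair $ab$, which is in the state $o=8_a$ or
$8_s$ for a Born structure $f^{ABC}$ or $d^{ABC}$. Therefore
\begin{equation}\label{eq:ngg}
n_{rr'}=\sum_p\mathcal C_{pr}\,\mathcal C_{pr'}\,\mathcal C_{op}\,.
\end{equation}

\section{Bounds on the Glauber series}
\label{app:bounds}

We work at fixed coupling, with $\lambda>0$ fixed and $z\to\infty$. The symbols
$c$ and $C$ denote positive constants independent of $z$ and $n$. The norm of an
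operator is the supremum of its matrix norms over all multiplicities.

\emph{Convergence and positivity.} By eq.~\eqref{eq:key} we may let the incoming
partons emit all the gluons. Then $\cD_i=C_i(\Lambda_i-1)$, where the map
$\Lambda_i\bO=\bT_i^\dagger\bO\bT_i/C_i$ preserves positivity and the identity,
and has norm one. Hence $\cD$ is bounded on $\cA$, and $e^{u\cD}$ shares these
three properties for $u\geq0$.

Let $k_0$ be the lowest eigenvalue of $\bD$, which is $0$ for $q\bar q$ and $-N$
for $qg$. From now on we replace $\bD$ by $\bD-k_0\geq0$ in eqs.~\eqref{eq:W} and
\eqref{eq:U}, which multiplies $R_\kappa$ by $e^{k_0z}$. Then $\|\cU\|\leq1$, and
\begin{equation}
e^{k_0z}\,|R_\kappa^{(n)}|\leq\frac{(2\lambda\|\bG\|)^n}{n!}\,.
\end{equation}
The Glauber term generates a unitary conjugation. All three terms of
eq.~\eqref{eq:W} thus generate positive contractions, and so does their sum. In
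particular $0\leq R_\kappa\leq e^{-k_0z}$.

\emph{Decay between exchanges.} We use the standard separation into slow and fast
modes. By eq.~\eqref{eq:key}, $\cD$ is diagonalisable on $\cA$ with finitely many
eigenvalues, and the nonzero ones are at most $-N/2$. Its spectral projectors are
polynomials in $\cD$, so they are bounded. The projector $\cE$ onto its kernel
replaces $X$ by its normalised trace, and
$\|e^{u\cD}-\cE\|\leq Ce^{-Nu/2}$.

Let $\bP$ project onto $\bD=k_0$. This eigenvalue is isolated, because only
finitely many representations have a Casimir below any given bound. Define
$\cP\bO=\bP(\cE\bO)\bP$ and $\cQ=\cU-\cP$. Equations~\eqref{eq:U} and
\eqref{eq:fixed} give, for $t<t'$,
\begin{equation}\label{eq:Q}
\|\cQ(t',t)\|\leq C\big[e^{-cz(t'^2-t^2)}+e^{-cz((1-t)^2-(1-t')^2)}\big]
\leq2Ce^{-cz(t'-t)^2}.
\end{equation}

Any $\cP\bO$ is a superposition of rotations $\hat U$ with scalar coefficients.
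In $[\bG,\hat U]=(\bG-U\bG U^\dagger)\hat U$ the matrix multiplying $\hat U$ is
traceless, so
\begin{equation}\label{eq:PGP}
\cP\,\ad_G\,\cP=0\,.
\end{equation}

Now insert $\cU=\cP+\cQ$ for the $n+1$ propagators in eq.~\eqref{eq:dyson}. In a
term with at least $j\leq n$ factors $\cQ$, integrate the lengths of $j$ of these
intervals with the Gaussian bound in eq.~\eqref{eq:Q}. The remaining lengths range
over a simplex of volume at most $1/(n-j)!$. All such terms of order $n$ together
are bounded by
\begin{equation}\label{eq:j}
\frac{(C\lambda)^n}{(n-j)!}\,z^{-j/2},
\end{equation}
which is summable over $n$.

\emph{The $q\bar q$ channel.} By eq.~\eqref{eq:PGP}, no two factors $\cP$ are
adjacent. For even $n\geq4$ every term therefore has at least three factors $\cQ$,
except the pattern $\cP\cQ\cP\cQ\cP$ at $n=4$. In that pattern the two factors
$\cQ$ depend on different variables, and each integrates to $\ord{\ln z/z}$,
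because
\begin{equation}
\int_0^1\!\de t'\!\int_0^{t'}\!\de t\,e^{-cz(t'^2-t^2)}
\leq\int_0^1\!\de t'\min\Big(t',\frac1{czt'}\Big).
\end{equation}
Together with eq.~\eqref{eq:j} for $j=3$, this shows that
$R_{q\bar q}=1+R^{(2)}_{q\bar q}+\ord{z^{-3/2}}$.

In eq.~\eqref{eq:R2} put $v=t_2-t_1$ and $\bar t=(t_1+t_2)/2$. Then
\begin{equation}
R^{(2)}_{q\bar q}=-2\lambda^2\sum_{k>0}\int_{t_1<t_2}\!\de t_1\de t_2\,
f_k(u_2)\big(1-e^{-kzt_1^2}\big)\,e^{-zv[4N(1-\bar t)+k\bar t]}.
\end{equation}
The square bracket is bounded below by a positive constant, so the $v$ integral is
$\ord{1/z}$. The terms $e^{-kzt_1^2}$ and
$f_k(u_2)-f_k(\infty)=\ord{e^{-Nz(1-t_2)^2}}$ each cost a further factor
$z^{-1/2}$. In what remains, extending the $v$ integral to infinity changes the
result by $\ord{z^{-2}}$. Hence
\begin{equation}
R^{(2)}_{q\bar q}=-\frac{2\lambda^2}{z}\sum_{k>0}f_k(\infty)\int_0^1
\frac{\de\bar t}{4N(1-\bar t)+k\bar t}+\ord{z^{-3/2}}\,.
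\end{equation}
Since $\lambda^2/z=4\pi\as$, this is eq.~\eqref{eq:asyqq}.

\emph{The $qg$ channel.} We split the evolution at $t_*=1-\delta$, with
$\delta=z^{-5/6}$, and write $s_*=zt_*^2$. Below $t_*$ the term without exchanges
equals $\bP$ up to exponentially small corrections. Every other term contains a
factor $\cQ$, by eq.~\eqref{eq:PGP}. Equation~\eqref{eq:j} with $j=1$ gives
\begin{equation}
\|\bW(t_*)-\bP\|=\ord{z^{-1/2}}\,.
\end{equation}

Let $\varphi(\bO)$ be the Born matrix element at $t=1$ of the solution that equals
$\bO$ at $t_*$. This functional is positive, so
$|\varphi(\bO)|\leq\|\bO\|\varphi(1)$ for hermitian $\bO$. Therefore
\begin{equation}\label{eq:split}
e^{-Nz}R_{qg}=\varphi(\bW(t_*))=\varphi(\bP)+\ord{z^{-1/2}}\,\varphi(1)\,.
\end{equation}

It remains to compute $\varphi(\bP)$ and $\varphi(1-\bP)$. The Born state is an
eigenvector of $\bG$, so $\langle\cM|[\bG,\bO]|\cM\rangle=0$. Above the hardest
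exchange we may thus replace $e^{u_n\cD}$ by $e^{u_n\cD}-1$, whose norm is
$\ord{z\delta^2}$. Each exchange supplies a factor $\delta$, and odd orders vanish
as before. The terms with more than two exchanges therefore sum to
$\ord{z\delta^6}=\ord{z^{-4}}$.

Let $\theta(\bD)$ be either $\bP$ or $1-\bP$, written as a function of the
unshifted $\bD$. Repeating the steps of sec.~\ref{sec:two} gives
\begin{align}
\varphi(\theta(\bD))={}&e^{-N(z-s_*)}\bigg\{\theta(0)
+2\lambda^2\int_{t_*<t_1<t_2}\!\de t_1\de t_2\,e^{-N(u_1-u_2)}\nn\\
&\times\sum_kf_k(u_2)\big[\theta(k)\,e^{-k(\sigma_+-s_*)}
-\theta(0)\,e^{-k\sigma_-}\big]\bigg\}+\ord{z^{-4}}\,.
\end{align}
For $1-\bP$ the only growing exponential in the braces is $e^{N\sigma_-}$, with
$\sigma_-\leq(z-s_*)/2$. Since $z-s_*\geq z^{1/6}$, the explicit terms are
exponentially small, and $\varphi(1-\bP)=\ord{z^{-4}}$.

For $\bP$ only $k=-N$ contributes. With $\varepsilon_j=1-t_j$,
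eq.~\eqref{eq:fneg} gives
\begin{align}
\varphi(\bP)&=2\lambda^2\int_{0<\varepsilon_2<\varepsilon_1<\delta}
\!\de\varepsilon_1\de\varepsilon_2\;Nz\,\varepsilon_2^2\,
e^{-Nz(\varepsilon_1+\varepsilon_2)}\big[1+\ord{z\delta^2}\big]+\ord{z^{-4}}\nn\\
&=\frac{\lambda^2}{2N^3z^3}\big[1+\ord{z^{-2/3}}\big].
\end{align}
Inserting both results into eq.~\eqref{eq:split} proves eq.~\eqref{eq:asyqg}.

\emph{Running coupling.} Take one-loop running, with $\as(Q)L$ fixed and $\mu_S$
above the Landau pole. Then $L\as(\mu_t)$ is a smooth positive function of $t$
that does not depend on $L$. The increments of $s$ and $u$ are bounded above and
below by constant multiples of their fixed-coupling values, so all the estimates
hold with different constants. In the leading integrals the two exchanges are
separated by $\ord{1/z}$ in $t$, and for $qg$ both lie within $\delta$ of $t=1$.
Within the stated errors the coupling may thus be evaluated at $\bar t$ for
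$q\bar q$ and at $\mu_B$ for $qg$. The factor $e^{Nz}$ becomes $e^{Ns(\mu_B)}$,
which gives eq.~\eqref{eq:run}.

\end{document}
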